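\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Coef}{\textup{\textsc{Coef}}}
\newcommand{\eq}{\mathrm{eq}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\opt}{opt}

\title{Counting near the Ground State:\\[3pt]
A Parameterized Dichotomy for Finite-Valued Constraint Satisfaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix a finite set of cost functions over a finite domain. Given an instance built from them, how many assignments have cost exactly $k$? We prove that this problem is either solvable in time $2^{O(k)}n^{O(1)}$ or \#W[1]-hard, and we give a decidable criterion that separates the two cases. The result holds for every domain size and arity, and more generally for constraints weighted by nonzero polynomials with nonnegative coefficients. The recent algorithms for counting bisections, due to Anand, Kipouridis, and W\k{e}grzycki and to Kumabe, solve one of the tractable cases.

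The criterion is a symmetry between two copies of the system, which we call a \emph{switch}. A switch lets us break variables into smaller pieces that behave like the vertices of a cut problem, and we count over an unbreakable decomposition of these pieces. We also show that the linear exponent is necessary, already for \textsc{Minimum Bisection}, unless $\mathrm{FPT}=\mathrm{W[1]}$.
\end{abstract}

\section{Introduction}

Many cut problems ask for a labeling of the vertices that violates few local constraints. \textsc{Edge Bipartization}, \textsc{Multiway Cut} and \textsc{Unique Label Cover} have this form, and all three are fixed-parameter tractable in the number $k$ of violations~\cite{RSV04,Mar06,CCHPP16}. A long-term goal of the area is to replace such individual results by a classification of all constraint languages. Without parameters, this has been achieved over every finite domain, both for minimizing a finite-valued cost~\cite{TZ16} and for counting solutions~\cite{Bul13,DR13,CCL16,CC17}. For the parameter $k$, Kim, Kratsch, Pilipczuk, and Wahlstr\"om~\cite{KKPW23} classified the decision problem for Boolean relations. The published results that we know for larger domains concern particular families, such as linear equations~\cite{DJOOW26}.

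Counting has recently become an algorithmic tool for these problems. Anand, Kipouridis, and W\k{e}grzycki~\cite{AKW26}, and independently Kumabe~\cite{Kum26}, counted the cuts with $k$ edges and prescribed side sizes in time $2^{O(k)}n^{O(1)}$. This improved the earlier algorithms for \textsc{Minimum Bisection}~\cite{CLPPS19,CKLPPSW21}. Both papers run a dynamic program on an unbreakable tree decomposition and evaluate a large bag through the logarithm of a partition function. In physical terms, they compute the low-temperature expansion of the Ising model, to order $k$, on an arbitrary graph.

It is natural to ask which other models admit such an algorithm. The method uses two properties of cuts, and both fail in general. First, two solutions of small cost differ on a set with a small boundary. This is false as soon as a variable can carry two independent pieces of information. Second, in every bag the solutions are close to a solution of cost zero, around which one can expand. This is false as soon as constraints can conflict.

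\subsection{Our contribution.}
We answer the question for all finite-valued languages. Let $D$ be a finite domain. A \emph{weight} is a nonzero polynomial in $z$ with nonnegative integer coefficients. A \emph{language} $\Gamma$ is a finite set of functions, each of which maps $D^r$ to weights for some $r\ge1$. An \emph{instance} $I$ consists of a set $V$ of variables and a list of constraints $f(v_1,\dots,v_r)$ with $f\in\Gamma$; constraints and variables may repeat. Its size is denoted by $n$, and its partition function is
\[
Z_I=\sum_{\sigma:V\to D}\ \prod_{f(v_1,\dots,v_r)\in I}f(\sigma(v_1),\dots,\sigma(v_r)).
\]
The problem $\Coef(\Gamma)$ is to compute the coefficient of $z^k$ in $Z_I$, with parameter $k$. If we represent a cost $j$ by the weight $z^j$, this coefficient is the number of assignments of cost exactly $k$. For costs in $\{0,1\}$, it is the number of assignments that violate exactly $k$ constraints.

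\paragraph{The dichotomy.}
A weight is \emph{ground} if its constant term is nonzero, and a tuple $\bar a$ is ground for $f$ if $f(\bar a)$ is. For cost functions, these are the tuples of cost zero. A \emph{switch} for $\Gamma$ is a family of bijections $\Phi_{ab}:D^2\to D^2$, one for each $(a,b)\in D^2$, with the following properties.
\begin{enumerate}[(S1),leftmargin=*]
\item $\Phi_{aa}$ is the identity.
\item $\Phi_{ab}(a,a)=(a,a)$ and $\Phi_{ab}(b,a)=(a,b)$.
\item Let $\bar a,\bar b$ be ground tuples for $f\in\Gamma$, let $\bar x,\bar y$ be arbitrary tuples, and let $(x_i',y_i')=\Phi_{a_ib_i}(x_i,y_i)$ for all $i$. Then $f(\bar x')f(\bar y')=f(\bar x)f(\bar y)$.
\end{enumerate}
Informally, a part of the system that can change at no cost can also be exchanged between two copies of the system, whatever state the copies are in. There are finitely many families $(\Phi_{ab})$, so it is decidable whether a switch exists.

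\begin{theorem}\label{thm:main}
Let $\Gamma$ be a language over a finite domain. If $\Gamma$ has a switch, then $\Coef(\Gamma)$ can be solved deterministically in time $2^{O(k)}n^{O(1)}$. Otherwise $\Coef(\Gamma)$ is \textup{\#W[1]}-hard under parameterized Turing reductions.
\end{theorem}

Hidden constants depend on $\Gamma$. In particular, unless $\mathrm{FPT}=\#\mathrm{W[1]}$, every fixed-parameter tractable problem of this form has a single-exponential algorithm. We do not know of an earlier classification of these counting problems, even over the Boolean domain.

The criterion is especially simple when $\Gamma$ contains the soft equality $\eq(x,y)=z^{[x\neq y]}$.

\begin{corollary}\label{cor:eq}
A language containing $\eq$ has a switch if and only if the following holds for each of its functions $f$ and any two ground tuples of $f$: the function $f$ is the product of a function of the positions where the tuples differ and a function of the positions where they agree. In this case one can also prescribe how many variables take each value, and still count in time $2^{O(k)}n^{O(1)}$.
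\end{corollary}

For $D=\{0,1\}$ and $\Gamma=\{\eq\}$, this is the counting theorem of~\cite{AKW26,Kum26}. The corollary also covers \textsc{Unique Label Cover} over any fixed alphabet.

Without equality, the tractable languages are more varied. Over $D=\{0,1\}^2$, consider the costs
\[
[x_1\ne y_1],\qquad [x_1\neq y_1]+[x_2\ne y_2],\qquad [x_1\neq y_1\text{ or }x_2=1].
\]
They have a switch: for $a\ne b$, let $\Phi_{ab}$ exchange its two arguments if $a_1\ne b_1$, and only their second bits otherwise. By contrast, the two costs $[x_1\ne y_1]$ and $[x\neq y]$ give a \#W[1]-hard problem by Corollary~\ref{cor:eq}. In both examples, counting the assignments of cost zero is trivial.

\paragraph{Optimality.}
Kumabe~\cite{Kum26} ruled out time $2^{o(k)}n^{O(1)}$ for \textsc{Minimum Bisection} under the Exponential Time Hypothesis, and noted that refutations of this hypothesis have been announced. A short reduction shows that a weaker assumption suffices.

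\begin{theorem}\label{thm:lower}
Let $g$ be computable, nondecreasing and unbounded. Unless $\mathrm{FPT}=\mathrm{W[1]}$, \textsc{Minimum Bisection} cannot be solved in time $2^{k/g(k)}n^{O(1)}$. The same holds for $\Coef(\Gamma)$ for some language $\Gamma$ with a switch.
\end{theorem}

\paragraph{Other related work.}
Parameterized counting dichotomies are known for a parameterized Tutte polynomial~\cite{RSW20} and for symmetric Holant problems~\cite{AGRS24,AGR25}. There the parameter is the number of selected edges. Switches are related to the multimorphisms of valued constraint satisfaction~\cite{CCJK06}. Deciding tractability through automorphisms of a power of the language is an idea of Dyer and Richerby~\cite{DR13}, extended to weights in~\cite{CCL16}. The counting arguments behind it go back to Lov\'asz~\cite{Lov67,Lov06}.

Our algorithm uses the decomposition theorem of~\cite{AKW26} as a black box. From~\cite{AKW26,Kum26} it also takes the idea of listing the nonzero M\"obius terms of a logarithm by important cuts towards a sink; see~\cite{PR17} for the bounded-degree case. One of our hardness proofs adapts the reduction of Marx and Razgon~\cite{MR09} for cuts with paired edges. Theorem~\ref{thm:lower} follows the approach to running-time lower bounds used by Molter~\cite{Mol26}.

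\section{Technical Overview}

We start with languages that contain equality, where the graph to be decomposed is visible in the instance. We then explain how to find this graph in general, and why the problem is hard when there is no switch.

\subsection{Warm-up: languages with equality}

Suppose that the condition of Corollary~\ref{cor:eq} holds. After factoring the constraints, distinct ground tuples of a constraint differ in every position. Join two variables if they share a constraint. Then two assignments of cost at most $k$ differ on a set with $O(k)$ boundary edges. On an unbreakable bag, they therefore agree almost everywhere or differ almost everywhere. By the pigeonhole principle, there are at most $|D|$ \emph{references} such that every assignment of small cost is close to one of them on the bag.

We would like to expand around each reference as in~\cite{AKW26,Kum26}. A reference may violate constraints, however, and a local change may move these violations elsewhere at no extra cost. The logarithm contains products of many such changes, and their total boundary is no longer $O(k)$. To prevent this, we put the violated constraints into the bag and enumerate the values of their variables. Every remaining change then pays for its own boundary.

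The decomposition thus depends on the references, and finding them is itself an optimization problem. We resolve this by iterative compression~\cite{RSV04}: the counting algorithm for $j-1$ constraints supplies the references for $j$ constraints.

\subsection{General languages}

In general, a variable must first be broken into pieces. Take the logarithms of the rows of a constraint. They form a finite point set, and a finite point set has a unique finest decomposition as a direct sum. We call the resulting coordinates \emph{atoms}. A switch acts linearly on two copies of the point set, so by uniqueness it can only permute the atoms of the two copies.

Given two assignments, consider the atoms that the switch sends from the first copy to the second. We show that this set has a small boundary, contains the atoms where the assignments differ, and avoids the variables where they agree. It can be much larger than the set where they differ, as in the example from the introduction. These three properties are nevertheless enough for the dynamic program.

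\subsection{Hardness}

There are two obstructions. In the first, a variable can change at no cost, but its value affects some excited state. Two excitations that share such a variable are correlated, and we use these correlations to detect cliques. In the second, the cost of breaking one chain of constraints is coupled to the cost of breaking another. The position of a break then encodes a vertex, and the coupling encodes an edge. If neither obstruction occurs, a family of quadratic identities holds for all gadgets. Applied to one universal gadget, these identities produce a switch.

\subsection{Organization}

Section~\ref{sec:prelim} states the results that we cite. Section~\ref{sec:atoms} constructs the atoms. Section~\ref{sec:dp} gives the algorithm, assuming a decomposition that is built in Section~\ref{sec:decomp}. Section~\ref{sec:hard} contains the lower bounds.

\section{Preliminaries}\label{sec:prelim}

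For a vertex set $X$ of a simple graph $H$, we write $\delta_H(X)$ for the edges leaving $X$, and $N(X)$ and $N[X]$ for its open and closed neighborhoods. A set $T$ is \emph{$(t,K)$-edge-unbreakable} in $H$ if $|\delta_H(X)|\le K$ implies $|T\cap X|\le t$ or $|T\setminus X|\le t$.

\begin{theorem}[{\cite[Theorem~1.3]{AKW26}}; see also~\cite{Kum26}]\label{thm:akw}
Given a connected $n$-vertex graph and $p\ge1$, one can compute in time $2^{O(p)}n^{O(1)}$ a tree decomposition whose adhesions have size at most $2p$ and whose bags are $(3p,p)$-edge-unbreakable in the graph.
\end{theorem}

\begin{lemma}[Important cuts {\cite{Mar06}, \cite[Section~8.2]{CFK15}}]\label{lem:imp}
Let $A$ be a nonempty vertex set of an $n$-vertex graph $H$, and let $\omega\notin A$ be a vertex. In time $4^pn^{O(1)}$ one can list at most $4^p$ sets $X$ with $\omega\notin X$ and $|\delta(X)|\le p$, such that the following holds. If $A\subseteq Y$, $\omega\notin Y$, $|\delta(Y)|\le p$, and every component of $H[Y]$ meets $A$, then $Y$ is contained in a listed set.
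\end{lemma}

\paragraph{Series.}
We expand rational functions as Laurent series in $z$. The \emph{valuation} $\val F$ is the lowest exponent in $F$, with $\val0=\infty$. Quotients of weights have a positive lowest coefficient, so the valuation of a sum of them is the minimum of their valuations. A \emph{unit} is a series of valuation $0$. We fix a transcendental number $\zeta>0$; evaluation at $\zeta$ embeds $\Q(z)$ in the reals.

The \emph{M\"obius transform} of a set function $g$ is $\psi_g(Y)=\sum_{W\subseteq Y}(-1)^{|Y\setminus W|}g(W)$. It is the unique function with $g(W)=\sum_{Y\subseteq W}\psi_g(Y)$ for all $W$.

\paragraph{Hard problems.}
We reduce from the following form of counting cliques, which is \#W[1]-hard in $h$~\cite{FG04}. Given $h\ge3$ and sets $E_{ij}\subseteq[n]^2$ for $1\le i<j\le h$, count the \emph{cliques}, that is, the vectors $\gamma\in[n]^h$ with $(\gamma_i,\gamma_j)\in E_{ij}$ for all $i<j$.

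\begin{theorem}[Bulatov and Grohe~\cite{BG05}]\label{thm:bg}
Let $M$ be a symmetric nonnegative integer matrix with a nonsingular $2\times2$ submatrix whose entries are positive. Then computing $\sum_\sigma\prod_{uv\in E(H)}M(\sigma(u),\sigma(v))$ for a given multigraph $H$ is \textup{\#P}-hard.
\end{theorem}

\section{From a Switch to a Graph}\label{sec:atoms}

In Sections~\ref{sec:atoms}--\ref{sec:decomp}, the language $\Gamma$ has a switch $\Phi$, and $k\ge1$.

\subsection{Two uniqueness lemmas}

Let $A$ be a nonempty finite subset of a real vector space, and let $L$ be the span of $A-A$. A \emph{splitting} of $A$ is a decomposition $L=L_1\oplus\dots\oplus L_s$ into nonzero subspaces such that $A=a_0+A_1+\dots+A_s$ for some $a_0$ and $A_j\subseteq L_j$. Its \emph{coordinates} are the projections $A\to A_j$. They are nonconstant.

A bijection of a product of sets \emph{permutes coordinates} if there is a one-to-one correspondence between input and output coordinates such that each output coordinate is an injective function of the corresponding input coordinate.

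\begin{lemma}\label{lem:split}
The set $A$ has a unique finest splitting. Every invertible linear map that sends $A\times A$ onto itself permutes the $2s$ coordinates given by two copies of this splitting.
\end{lemma}

\begin{proof}
For the first claim, translate so that $0\in A$, and let $(L_j)$ and $(L'_l)$ be splittings, with projections $P_j$ and $P'_l$. The convex hull of $A$ is a product of polytopes in the spaces $L_j$. So each of its edges has its direction in some $L_j$, and likewise in some $L'_l$. The edge directions span $L$. Hence $L=\bigoplus_{j,l}(L_j\cap L'_l)$, with projections $P_jP'_l$. For any points $a_{jl}\in A$, we have $b_j=\sum_lP'_la_{jl}\in A$ and then $\sum_jP_jb_j\in A$. Thus $A=\sum_{j,l}P_jP'_lA$, and the common refinement is a splitting.

The finest splitting of $A\times A$ refines the two copies of the finest splitting of $A$. It restricts to a splitting of $A$ on each copy, so it equals these two copies. By uniqueness, a linear symmetry of $A\times A$ permutes its subspaces.
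\end{proof}

Let $F$ be a field-valued function on a product of finite sets that is not identically zero. It \emph{factors} along a partition of its coordinates if it is a product of one function for each part. Fix a point where $F$ is nonzero. The factors can be taken to be the restrictions of $F$ through this point, up to division by a power of the value there. We write $F\sim F'$ if $F'$ equals $F$ times a product of nowhere-zero functions of single coordinates, and we put $(F\otimes F)(\eta,\eta')=F(\eta)F(\eta')$.

\begin{lemma}\label{lem:blocks}
There is a unique finest partition along which $F$ factors; call its parts \emph{blocks}. If $\Pi$ permutes coordinates and $(F\otimes F)\circ\Pi\sim F\otimes F$, then $\Pi$ sends the first copy of each block entirely into the first copy or entirely into the second.
\end{lemma}

\begin{proof}
If $F$ factors along two partitions, then its factors for the first are restrictions of $F$, and so they factor along the second. This gives uniqueness. The blocks of $F\otimes F$ are the two copies of the blocks of $F$, and the relation $\sim$ preserves blocks. Therefore $\Pi$ sends blocks to blocks.
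\end{proof}

\subsection{Atoms}

We evaluate weights at $\zeta$ whenever we take logarithms or use the relation $\sim$. This changes neither proportionality nor blocks.

A \emph{port} is a pair $p=(f,i)$, where $f\in\Gamma$ and $i$ is one of its positions. Write $f(x,\bar v)$ for the value of $f$ with $x$ in position $i$ and $\bar v$ in the other positions. The \emph{row} of $x$ is the function $f(x,\cdot)$. Let $\xi_p(x)$ be the logarithm of this row, taken modulo constant functions. The \emph{features} of $p$ are the compositions of $\xi_p$ with the coordinates of the finest splitting of $\xi_p(D)$. They have two properties.
\begin{enumerate}[(F1),leftmargin=*]
\item Every combination of feature values occurs. Two elements have the same feature values exactly when their rows are proportional.
\item For fixed $\bar v$ and $\bar v'$, the ratio $f(x,\bar v)/f(x,\bar v')$ is a product of positive functions of single features of $x$. Indeed, its logarithm is linear in $\xi_p(x)$.
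\end{enumerate}
Fix $o\in D$ and let $u_p(x)=f(x,\bar o)$, where $\bar o=(o,\dots,o)$. By (F1), the function
\[
\hat f(x_1,\dots,x_r)=f(x_1,\dots,x_r)\Big/\prod_iu_{(f,i)}(x_i)
\]
depends only on the features of its arguments.

Now fix an instance $I$. A variable $v$ has one \emph{atom} for each feature of each port at which $v$ occurs. A value of $v$ determines the values of its atoms, and each atom has at most $|D|$ possible values. Let $U_v$ be the product of the functions $u_p$ over all occurrences of $v$. For values $\eta$ of the atoms of $v$, let $W_v(\eta)$ be the sum of $U_v(x)$ over the $x\in D$ that give these values. Then
\begin{equation}\label{eq:network}
Z_I=\sum_\eta w(\eta),\qquad w(\eta)=\prod_vW_v(\eta)\prod_c\hat f_c(\eta),
\end{equation}
where $\eta$ ranges over the assignments of values to all atoms and $c$ ranges over the constraints.

Write every $W_v$ and every $\hat f_c$ as a product over its blocks, and call the resulting functions \emph{factors}. A function without arguments is a factor with empty scope. The nonzero values of the factors are quotients of weights. Let $G$ be the graph on the atoms in which two atoms are adjacent if they belong to a common factor. All of this can be computed in polynomial time. Fix a constant $C\ge1$, depending only on $\Gamma$, such that the variables of any one constraint have at most $C$ atoms in total, and these atoms form at most $C$ pairs.

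A \emph{configuration} is an assignment $\eta$ to the atoms with $w(\eta)\ne0$. Its \emph{cost} is $\val w(\eta)$. Its \emph{lift} gives each variable $v$ the value $x$ that is consistent with $\eta$ and minimizes $\val U_v(x)$, with ties broken by a fixed order. The cost of $\eta$ is the sum of the valuations of the constraints under the lift. We say that $\eta$ \emph{violates} a constraint if this valuation is positive. Two configurations \emph{agree on a variable} if they agree on all of its atoms, or equivalently if their lifts agree there.

\subsection{The difference of two configurations}

A pair $(a,b)\in D^2$ is \emph{admissible} for $p=(f,i)$ if there are ground tuples $\bar a,\bar b$ of $f$ with $a_i=a$ and $b_i=b$.

\begin{lemma}\label{lem:induced}
If $(a,b)$ is admissible for $p$, then $\Phi_{ab}$ induces a map on pairs of feature vectors of $p$, and this map permutes coordinates. Moreover, $(u_p\otimes u_p)\circ\Phi_{ab}$ equals $u_p\otimes u_p$ times a product of positive functions of single features.
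\end{lemma}

\begin{proof}
Choose $\bar a,\bar b$ as in the definition. The row of $(x,y)$ in $f\otimes f$ is the function $(\bar v,\bar v')\mapsto f(x,\bar v)f(y,\bar v')$. Its logarithm modulo constants is the image of $(\xi_p(x),\xi_p(y))$ under a fixed injective linear map. By (S3), the rows of $(x,y)$ and of $\Phi_{ab}(x,y)$ differ by a fixed permutation of the columns, given by the maps $\Phi_{a_jb_j}$ with $j\neq i$. A permutation of the columns is an invertible linear map. So the first claim follows from Lemma~\ref{lem:split}.

Let $(\bar v,\bar v')$ be the column that is sent to $(\bar o,\bar o)$. If $(x',y')=\Phi_{ab}(x,y)$, then $u_p(x')u_p(y')=f(x,\bar v)f(y,\bar v')$. The second claim follows from (F2).
\end{proof}

A feature of $p$ is \emph{moved} by $(a,b)$ if the induced map sends its first copy into the second copy. The next lemma is the only property of the switch that the algorithm uses.

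\begin{lemma}\label{lem:diff}
For any configurations $\sigma$ and $\tau$, there is a set $S$ of atoms such that:
\begin{enumerate}[(i)]
\item $S$ contains every atom on which $\sigma$ and $\tau$ differ;
\item $S$ contains no atom of a variable on which they agree;
\item $|\delta_G(S)|\le Cm$, where $m$ is the number of constraints that are violated by $\sigma$ or $\tau$ and contain a variable on which they do not agree.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a_v$ and $b_v$ be the values of $v$ in the two lifts. Consider an atom of $v$ that belongs to the port $p$. If $(a_v,b_v)$ is admissible for $p$, put the atom in $S$ when it is moved. Otherwise put it in $S$ when $a_v\neq b_v$.

Property (ii) follows from (S1). For (i), only the admissible case needs an argument. If a feature is not moved, then its value on the first argument of $\Phi_{ab}$ can be recovered from the first output. By (S2), the inputs $(a,a)$ and $(b,a)$ have the same first output. So the feature has the same value on $a$ and $b$.

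For (iii), let $c$ be a constraint violated by neither configuration. By (S3) and Lemma~\ref{lem:induced}, the induced map $\Pi$ on its atoms satisfies $(\hat f_c\otimes\hat f_c)\circ\Pi\sim\hat f_c\otimes\hat f_c$. By Lemma~\ref{lem:blocks}, each block of $\hat f_c$ is contained in $S$ or disjoint from it.

Next let $v$ be a variable that lies in no violated constraint. Then $(a_v,b_v)$ is admissible for all its ports; let $\Pi$ be the induced map on all its atoms. The bijection $\Phi_{a_vb_v}$ sends the pairs with features $(\eta,\eta')$ onto the pairs with features $\Pi(\eta,\eta')$. Summing $U_v\otimes U_v$ over these pairs and using Lemma~\ref{lem:induced} gives $(W_v\otimes W_v)\circ\Pi\sim W_v\otimes W_v$. So $S$ splits no block of $W_v$ either.

Thus every edge of $\delta_G(S)$ joins two atoms of the variables of a violated constraint. By (ii), the configurations disagree on one of these variables. Each such constraint accounts for at most $C$ edges.
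\end{proof}

\section{The Counting Dynamic Program}\label{sec:dp}

A \emph{pattern} on a set of atoms assigns values to them. Let $\opt(\rho)$ be the least cost of a configuration that extends the pattern $\rho$. The pattern is \emph{feasible} if $\opt(\rho)\le k$, and then a \emph{witness} is an extension of cost $\opt(\rho)$. An \emph{oracle} for $I$ takes a pattern and either returns a witness or reports that the pattern is infeasible. We set
\[
K=2Ck,\qquad t=C(K+1),\qquad q=3(K+t).
\]

A \emph{region} is a nonempty set $R$ of atoms such that $G[R]$ is connected, and we write $H_R=G[N[R]]$. The \emph{closure} of $X\subseteq N[R]$ consists of the atoms in $N[R]$ that belong to the same variable as an atom of $X$. A set is \emph{closed} if it equals its closure.

A \emph{plan} is a rooted forest of regions whose roots are the components of $G$. Every region $R$ in it has a \emph{bag} $\beta$ and a \emph{core} $T^+$ with
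\[
N(R)\subsetneq T^+\subseteq\beta\subseteq N[R],\qquad |T^+|=O(k).
\]
The children of $R$ are the components of $H_R-\beta$. The plan stores a witness $\sigma_\rho$ for every feasible pattern $\rho$ on $T^+$. If $\beta^\circ=\beta\setminus T^+$ is nonempty, it also stores a nonempty closed set $T\subseteq T^+$ and, for every feasible $\rho$, a \emph{reference} configuration $\sigma^*_\rho$, with the following properties.
\begin{enumerate}[(P1),leftmargin=*]
\item $T$ is $(t,K)$-edge-unbreakable in $H_R$.
\item Every $X\subseteq N[R]$ with $|\delta_{H_R}(X)|\le K$ and $|X\cap T|\le t$ satisfies $|X\cap\beta^\circ|\le q$.
\item $\cost(\sigma^*_\rho)\le\cost(\sigma_\rho)$, and more than $t$ atoms of $T$ belong to variables on which $\sigma^*_\rho$ and $\sigma_\rho$ agree.
\item If $\sigma^*_\rho$ violates a constraint, then $T^+$ contains all atoms in $N[R]$ of the variables of this constraint.
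\end{enumerate}
The sets $\beta\cap R$ are nonempty and disjoint, so a plan has $O(n)$ regions. We prove the following in Section~\ref{sec:decomp}.

\begin{theorem}\label{thm:plan}
Given an oracle for $I$, a plan can be computed in time $2^{O(k)}n^{O(1)}$.
\end{theorem}

\subsection{Tables}

We evaluate a slightly more general sum than~\eqref{eq:network}. Each atom may have an additional factor, called a \emph{multiplier}, that maps its values to positive integers of polynomial length. Multipliers change neither $G$ nor any valuation, so the plan remains valid. We include them in $w$.

A factor is \emph{inside} $R$ if its scope meets $R$; its scope then lies in $N[R]$. Let $w_R$ be the product of the factors inside $R$. For a pattern $\rho$ on a set between $N(R)$ and $N[R]$, let
\[
F_R(\rho)=\sum_{\eta}w_R(\eta),
\]
where $\eta$ ranges over the extensions of $\rho$ to $N[R]$. Let $o_R(\rho)$ be the least valuation of the product of all other factors, over the assignments that agree with $\rho$ on $N(R)$. Then $\opt(\rho)=o_R(\rho)+\val F_R(\rho)$.

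Call the terms of $F_R(\rho)$ with exponent at most $k-o_R(\rho)$ \emph{relevant}. There are at most $k+1$ of them, and there are none if $\rho$ is infeasible. The \emph{table} of $R$ holds the relevant terms for every pattern on $N(R)$.

\begin{lemma}\label{lem:product}
Given the tables of the children of $R$ and a pattern $\rho$ on $\beta$, one can compute in polynomial time a Laurent polynomial that agrees with $F_R(\rho)$ in all exponents up to $k-o_R(\rho)$. Likewise, the tables of the roots give $\sum_\eta w(\eta)$ modulo $z^{k+1}$.
\end{lemma}

\begin{proof}
The scope of a factor is a clique of $G$. So a factor inside $R$ either has its scope in $\beta$ or is inside exactly one child $R_i$. If $w_\beta$ is the product of the factors of the first kind, then $F_R(\rho)=w_\beta(\rho)\prod_iF_{R_i}(\rho)$, where $\rho$ is restricted to $N(R_i)$ in the $i$th term. By minimality,
\[
o_{R_i}(\rho)\le o_R(\rho)+\val w_\beta(\rho)+\sum_{j\ne i}\val F_{R_j}(\rho).
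\]
Hence a term of $F_{R_i}(\rho)$ that is not relevant affects only exponents above $k-o_R(\rho)$. The same argument applies to the product of the root terms and the factors with empty scope.
\end{proof}

\subsection{Listing candidates}

Fix a region with $\beta^\circ\neq\emptyset$ and a feasible pattern $\rho$ on $T^+$. Write $H=H_R$ and $\sigma^*=\sigma^*_\rho$. Let $\cost(\sigma_\rho)=k-e$ and $\cost(\sigma^*)=m$, so that $m\le k-e$. Let $A$ be the set of atoms of $T^+$ on which $\rho$ and $\sigma^*$ differ.

Consider patterns $\eta$ on $N[R]$ with $w_R(\eta)\neq0$. The \emph{deviation} of $\eta$ is the set of atoms outside $T^+$ on which it differs from $\sigma^*$. We use two kinds of patterns.
\begin{itemize}
\item An \emph{anchored} pattern equals $\rho$ on $T^+$. Its \emph{relative weight} is $w_R(\eta)/w_R(\sigma_\rho)$.
\item A \emph{free} pattern equals $\sigma^*$ on $T^+$ and has nonempty deviation. Its relative weight is $w_R(\eta)/w_R(\sigma^*)$.
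\end{itemize}

\begin{lemma}\label{lem:pay}
Let the relative weight of $\eta$ have valuation $j$.
\begin{enumerate}[(i)]
\item If $\eta$ is free, then $j\ge1$, and its deviation lies in a set $S$ with $|\delta_G(S)|\le Cj$ and $S\cap T=\emptyset$.
\item If $\eta$ is anchored, then $j\ge0$. If also $j\le e$, then $A$ and the deviation lie in a set $S$ with $|\delta_G(S)|\le K-C(e-j)$ and $|S\cap T|\le t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Extend $\eta$ by $\sigma^*$ outside $N[R]$. This is a configuration of cost $m+j$. By (P4), it agrees with $\sigma^*$ on all variables of the constraints violated by $\sigma^*$. These constraints contribute exactly $m$ to its cost, so $j\ge0$ and it violates at most $j$ others. Lemma~\ref{lem:diff}, applied to it and $\sigma^*$, gives $S$ with $|\delta_G(S)|\le Cj$. Since $T$ is closed, the two configurations agree on every variable that has an atom in $T$. Thus $S\cap T=\emptyset$. The set $S$ meets the connected graph $H$ and avoids the nonempty set $T$, so $j\geq1$.

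(ii) Extend $\eta$ by $\sigma_\rho$. This configuration extends $\rho$ and has cost $k-e+j$, so $j\ge0$. Lemma~\ref{lem:diff}, applied to it and $\sigma^*$, gives $S$ with
\[
|\delta_G(S)|\le C(m+k-e+j)\le K-C(e-j)\le K.
\]
The extension agrees with $\sigma_\rho$ on every variable that has an atom in $T$. By (P3), more than $t$ atoms of $T$ lie outside $S$. Now (P1) gives $|S\cap T|\le t$.
\end{proof}

For $Y\subseteq R\setminus T^+$, let $P(Y)$ be the total relative weight of the anchored patterns with deviation contained in $Y$. Let $P^*(Y)$ be $1$ plus the corresponding sum over free patterns. By Lemma~\ref{lem:pay}, both are power series, and $P^*(Y)$ has constant term $1$. So we can define
\[
g_1=\log P^*,\qquad g_2=P/P^*.
\]
At $Y=R\setminus T^+$ we have
\begin{equation}\label{eq:assemble}
F_R(\rho)=w_R(\sigma_\rho)\,g_2(Y)\exp(g_1(Y)).
\end{equation}
To obtain the relevant terms, it suffices to know $g_1(Y)$ and $g_2(Y)$ modulo $z^{e+1}$.

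\begin{lemma}\label{lem:support}
Let $g\in\{g_1,g_2\}$, and let $Y\neq\emptyset$ satisfy $\psi_g(Y)\not\equiv0\pmod{z^{e+1}}$.
\begin{enumerate}[(i)]
\item If $g=g_1$, then $H[Y]$ is connected. If $g=g_2$, then every component of $H[Y\cup A]$ meets $A$.
\item There is a set $S\subseteq N[R]$ with $|\delta_H(S)|\le K$ and $|S\cap\beta^\circ|\le q$ that contains $Y$, and also contains $A$ if $g=g_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $Y=Y_1\sqcup Y_2$, where $Y_2\ne\emptyset$ has no edge to $Y_1\cup A$. No factor meets both $Y_2$ and $Y_1\cup A$. Comparing factors one at a time, we get for all $W\subseteq Y$
\[
P(W)=P(W\cap Y_1)P^*(W\cap Y_2),\qquad P^*(W)=P^*(W\cap Y_1)P^*(W\cap Y_2).
\]
So $g_2(W)$ does not depend on $W\cap Y_2$, and $\psi_{g_2}(Y)=0$. The second identity needs only that no edge joins $Y_1$ and $Y_2$. It gives $g_1(W)=g_1(W\cap Y_1)+g_1(W\cap Y_2)$, and hence $\psi_{g_1}(Y)=0$ if both parts are nonempty.

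(ii) Expand
\[
g_1=\sum_{s\ge1}\frac{(-1)^{s+1}}s(P^*-1)^s,\qquad g_2=\sum_{s\ge0}(-1)^sP\,(P^*-1)^s.
\]
Each term corresponds to a tuple of free patterns, together with one anchored pattern in the case of $g_2$. The term occurs in $g(W)$ exactly when the union of the deviations lies in $W$. Therefore $\psi_g(Y)$ is the sum of the terms for which this union equals $Y$. In one of these terms, the valuations of the relative weights add up to at most $e$. Take the union of the sets that Lemma~\ref{lem:pay} gives for its patterns, and intersect it with $N[R]$. The result $S$ satisfies $|\delta_H(S)|\le K$ and $|S\cap T|\le t$. Apply (P2).
\end{proof}

We now group these sets by their bag parts. For $U\subseteq\beta^\circ$, let
\begin{equation}\label{eq:Psi}
\Psi_g(U)=\sum_{Y:\,Y\cap\beta^\circ=U}\psi_g(Y)=\sum_{W\subseteq U}(-1)^{|U\setminus W|}\,g\bigl(W\cup(R\setminus\beta)\bigr).
\end{equation}
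The second equality is M\"obius inversion on the subsets of $\beta^\circ$. Also $g(R\setminus T^+)=\sum_U\Psi_g(U)$.

\begin{lemma}\label{lem:list}
In time $2^{O(k)}n^{O(1)}$ one can list a family $\mathcal U$ of subsets of $\beta^\circ$, each of size at most $K+q$, that contains every $U$ for which $\Psi_{g_1}(U)$ or $\Psi_{g_2}(U)$ is nonzero modulo $z^{e+1}$.
\end{lemma}

\begin{proof}
Add to $H$ a sink $\omega$ adjacent to all of $\beta^\circ$. Apply Lemma~\ref{lem:imp} with $p=K+q$ to every source $\{v\}$ with $v\in\beta^\circ$, and to the source $A$ if it is nonempty. A listed set has at most $K+q$ atoms in $\beta^\circ$, because each of them has an edge to $\omega$. Put all subsets of these atoms into $\mathcal U$, and include the empty set.

Let $U\neq\emptyset$ have a nonzero term. Then $U=Y\cap\beta^\circ$ for some $Y$ as in Lemma~\ref{lem:support}; let $S$ be the set from that lemma. Use a vertex of $U$ as the source if $g=g_1$, and $A$ if $g=g_2$. The components of $H[S]$ that meet the source cover $Y$. Their union has at most $K+q$ boundary edges in the graph with the sink. So it lies in a listed set, and $U\in\mathcal U$.
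\end{proof}

\subsection{The recursive step}

\begin{lemma}\label{lem:eval}
Given a plan and any multipliers, $\sum_\eta w(\eta)$ modulo $z^{k+1}$ can be computed in time $2^{O(k)}n^{O(1)}$, without an oracle.
\end{lemma}

\begin{proof}
We process children before parents. For a region $R$ and each feasible pattern $\rho$ on its core, we compute the relevant terms of $F_R(\rho)$. If $\beta^\circ=\emptyset$, this is Lemma~\ref{lem:product}. Otherwise we proceed as follows, working modulo $z^{e+1}$.
\begin{enumerate}
\item List $\mathcal U$ by Lemma~\ref{lem:list}.
\item For all $W\subseteq U\in\mathcal U$, compute $P$ and $P^*$ at $W\cup(R\setminus\beta)$, by applying Lemma~\ref{lem:product} to each pattern on $W$.
\item Compute $\Psi_{g_1}(U)$ and $\Psi_{g_2}(U)$ by~\eqref{eq:Psi}, sum over $\mathcal U$, and apply~\eqref{eq:assemble}.
\end{enumerate}
Step 2 has enough precision, because
\[
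k-o_R(\rho)=\val w_R(\sigma_\rho)+e,\qquad k-o_R(\sigma^*)\ge\val w_R(\sigma^*)+k-m\ge\val w_R(\sigma^*)+e.
\]
The first identity also tells us which terms are relevant, for either kind of bag. Summing over the feasible $\rho$ with a given restriction to $N(R)$ yields the table.

All enumerated patterns have $O(k)$ atoms, so there are $2^{O(k)}n^{O(1)}$ arithmetic operations. Every exact sum $F_R(\rho)$ is a quotient of integer polynomials of polynomial degree and bit length, with the product of all denominators of the factors as a common denominator. A table keeps at most its first $k+1$ terms, so the entries have polynomial length. Within one step, the divisions, logarithms and exponentials are taken only to order $k$, so intermediate numbers have length $2^{O(k)}n^{O(1)}$.
\end{proof}

\subsection{Proof of the algorithmic results}

\begin{proof}[Proof of Theorem~\ref{thm:main}, first part]
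Let $I_j$ consist of all variables and the first $j$ constraints. The instance $I_0$ has no atoms, so its plan is empty. We show how to obtain a plan for $I_j$ from a plan for $I_{j-1}$.

First, the plan for $I_{j-1}$ gives an oracle for $I_{j-1}$. Given a pattern $\rho$, assign the multiplier $y$ to every value of an atom that contradicts $\rho$, and $1$ to all other values. The output of Lemma~\ref{lem:eval} is a polynomial in $y$ of degree $O(n)$. Interpolate it from positive integers and set $y=0$. This gives the total weight of the extensions of $\rho$ modulo $z^{k+1}$, and hence $\opt(\rho)$ if it is at most $k$. A witness is found by fixing one more atom at a time.

Second, this gives an oracle for $I_j$. Given $\rho$, enumerate the values $\bar a$ of the variables of the new constraint that are consistent with $\rho$. All other variables have the same atoms in both instances. Query the old oracle with $\rho$ on these other variables and with the features of $\bar a$ on the variables of the new constraint. Lift the answer and overwrite the latter variables by $\bar a$. By~\eqref{eq:network}, overwriting and adding the new constraint raise the cost by a nonnegative amount that depends only on $\bar a$. So this finds a cheapest assignment consistent with $\rho$ and $\bar a$ whenever its cost is at most $k$. Take the best result over all $\bar a$.

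Theorem~\ref{thm:plan} now yields a plan for $I_j$, after which the old plan is discarded. Each round takes time $2^{O(k)}n^{O(1)}$. Finally, apply Lemma~\ref{lem:eval} to $I$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:eq}]
If the functions factor as stated, then $\Phi_{ab}(x,y)=(y,x)$ for $a\ne b$ defines a switch. Conversely, let $\Phi$ be a switch and $a\ne b$. By (S3) for $\eq$, the map $\Phi_{ab}$ preserves Hamming distance on $D^2$, so it permutes the two coordinates. By (S2), it exchanges them. Now fix $\bar y$ in (S3). Then $\bar x'$ depends only on the entries of $\bar x$ where $\bar a$ and $\bar b$ agree, and $\bar y'$ only on the other entries. This is the required factorization.

The switch from the first sentence also satisfies (S3) for every unary function. So we may add, for each $a\in D$, the function that equals $2$ at $a$ and $1$ elsewhere. Put $j_a$ copies of it on every variable. An assignment that uses each value $a$ exactly $n_a$ times is multiplied by $\prod_a2^{j_an_a}$. Interpolation over $0\le j_a\le n$ separates the vectors $(n_a)$.
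\end{proof}

\section{The Decomposition}\label{sec:decomp}

We first extract a single bag from Theorem~\ref{thm:akw}, and then build the plan from the roots down.

\begin{lemma}\label{lem:bag}
Given a connected graph $H$, a nonempty set $T\subseteq V(H)$ and $p\ge1$, one can compute in time $2^{O(p)}|V(H)|^{O(1)}$ a set $\beta'\supseteq T$ with the following properties. Every component of $H-\beta'$ has at most $2p$ neighbors. Every $X$ with $|\delta_H(X)|+|X\cap T|\le p$ satisfies $|X\cap(\beta'\setminus T)|\le3p$.
\end{lemma}

\begin{proof}
Obtain $H'$ from $H$ by adding a clique $Q$ on $|T|+3p+1$ vertices and a matching from $T$ into $Q$. Apply Theorem~\ref{thm:akw} to $H'$, and let $\beta_0$ be a bag that contains $Q$. Put $\beta'=(\beta_0\setminus Q)\cup T$.

A set $X$ as in the statement has $|\delta_{H'}(X)|\le p$ and avoids $Q$. So $|X\cap\beta_0|\le3p$. A component of $H-\beta'$ lies in a component $R'$ of $H'-\beta_0$, and $N_{H'}(R')$ lies in one adhesion. Each neighbor of the smaller component is in $N_{H'}(R')\setminus Q$ or in $T\cap R'$. The matching maps $T\cap R'$ injectively into $N_{H'}(R')\cap Q$. So there are at most $2p$ neighbors.
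\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plan}]
Let $p=K+t$ and $L=|D|^2t+C(2p+|D|Ck)$, so $L=O(k)$. We maintain the invariant that the closure of $N(R)$ in $N[R]$ has at most $L$ atoms. It holds at the roots, where $N(R)=\emptyset$. Once a core is chosen, the oracle supplies the witnesses for its $2^{O(k)}$ patterns.

If $|N[R]|\le L$, take $\beta=T^+=N[R]$. Otherwise extend the closure of $N(R)$, one variable at a time, to a closed set $T$ with $L<|T|\le L+C$. Test whether $T$ is $(t,K)$-edge-unbreakable in $H_R$ by computing a minimum cut for every bipartition of $T$.

\emph{The breakable case.} Suppose that a cut with at most $K$ edges has more than $t$ atoms of $T$ on each side. Let $B$ contain one endpoint of each of its edges, and take $\beta=T^+=T\cup B$. A child $R'$ lies on one side $X$ of the cut, and $N(R')\subseteq(T\cap X)\cup B$. Since $T$ is closed, an atom of $N[R']$ that shares its variable with an atom of $T$ lies in $T$, and hence in $N(R')$. So the closure of $N(R')$ in $N[R']$ has at most
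\[
|T\cap X|+C|B|\le L+C-t+CK=L
\]
atoms.

\emph{The unbreakable case.} Now (P1) holds. Let $\bar T$ consist of all atoms, inside or outside $N[R]$, of the variables that have an atom in $T$. Two patterns on $\bar T$ are \emph{close} if more than $t$ atoms of $T$ belong to variables on which they agree. Go through the feasible patterns on $\bar T$ in order of nondecreasing $\opt$, and keep a pattern if it is not close to one kept earlier.

At most $|D|$ patterns are kept. Otherwise consider $|D|+1$ of them. On each variable, two of them agree, because a feasible pattern describes a value in $D$. Since $|T|>|D|^2t\ge\binom{|D|+1}2t$, some two of them would be close.

Take one witness for each kept pattern; these are the references. Let $T^+$ consist of $T$ and the atoms in $N[R]$ of the variables of all constraints that a reference violates. This adds at most $|D|Ck$ atoms and ensures (P4). For a feasible pattern $\rho$ on $T^+$, the restriction of $\sigma_\rho$ to $\bar T$ is close to a kept pattern whose optimum is at most $\cost(\sigma_\rho)$. Let $\sigma^*_\rho$ be the witness of that pattern. This gives (P3).

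Finally, apply Lemma~\ref{lem:bag} to $H_R$, $T$ and $p$, and put $\beta=\beta'\cup T^+$. Then (P2) holds with $q=3p$. A child has at most $2p+|D|Ck$ neighbors, so their closure has at most $L$ atoms.

There are $O(n)$ regions, and each takes time $2^{O(k)}n^{O(1)}$.
\end{proof}

\section{The Lower Bounds}\label{sec:hard}

\subsection{Gadgets}

We first allow elements of $D$, called \emph{constants}, as arguments of constraints.

\begin{lemma}\label{lem:const}
$\Coef(\Gamma)$ with constants reduces to $\Coef(\Gamma)$ in polynomial time, and the parameter grows by $O(1)$.
\end{lemma}

\begin{proof}
For an instance $J$ with constants and a map $\varphi:D\to D$, let $Z_J(\varphi)$ be the partition function after each constant $a$ is replaced by $\varphi(a)$. Then $\sum_\varphi Z_J(\varphi)$ is the partition function of an ordinary instance, with one new variable for each constant. Disjoint unions multiply the functions $Z_J(\cdot)$.

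Let $E$ be the set of maps $\varphi$ with $Z_J(\varphi)=Z_J(\mathrm{id})$ for all $J$. For each $\chi\notin E$, fix an instance $J_\chi$ that distinguishes $\chi$ from the identity. For every $I$,
\[
|E|\,Z_I(\mathrm{id})=\sum_\varphi Z_I(\varphi)\prod_{\chi\notin E}\frac{Z_{J_\chi}(\varphi)-Z_{J_\chi}(\chi)}{Z_{J_\chi}(\mathrm{id})-Z_{J_\chi}(\chi)},
\]
since the product is the indicator of $E$. The right side expands into a fixed $\Q(z)$-linear combination of ordinary partition functions.
\end{proof}

From now on instances may contain constants. A \emph{gadget} is an instance with some variables marked as external. Summing over the other variables gives a function of the external ones, whose values are weights. Products of gadgets and sums over their arguments are again gadgets. We group external variables into tuples $u,x,y$, and consider two conditions, with proportionality taken over $\Q(z)$.
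\begin{enumerate}[(H1),leftmargin=*]
\item For every gadget $F(u,x)$: if $F(u_0,x_0)$ and $F(u_0,x_1)$ are ground, then the columns $F(\cdot,x_0)$ and $F(\cdot,x_1)$ are proportional.
\item For every gadget $F(u,x,y)$: if $F(u_0,x_0,y_0)$ and $F(u_0,x_1,y_1)$ are ground, then the columns $F(\cdot,x_0,y_0)$ and $F(\cdot,x_0,y_1)$ are proportional.
\end{enumerate}

\begin{lemma}\label{lem:switch}
If \textup{(H2)} holds, then $\Gamma$ has a switch.
\end{lemma}

\begin{proof}
Take the variable set $V=D^4$, divided into \emph{groups} $\{(a,b)\}\times D^2$. For every $f\in\Gamma$, all ground tuples $\bar a,\bar b$ and all tuples $\bar x,\bar y$, apply $f$ to the variables $(a_i,b_i,x_i,y_i)$. Let
\[
U=\{(a,a,x,y):a,x,y\in D\},\quad X=\{(a,b,a,a):a\ne b\},\quad Y=\{(a,b,b,a):a\neq b\}.
\]
A map $V\to D^2$ is a pair of assignments. Its \emph{signature} $(s_c)$ records, for each constraint $c$, the product of the two weights of $c$. Let $\iota(a,b,x,y)=(x,y)$. Let $\mathcal M_0$ be the set of maps that agree with $\iota$ on $U\cup X\cup Y$. Let $\mathcal M_1$ be the set of maps that agree with $\iota$ on $U\cup X$ and send each $(a,b,b,a)\in Y$ to $(a,b)$. A member of $\mathcal M_1$ that is injective on every group and has the signature of $\iota$ is a switch.

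Let $\pi$ be a partition of $V$ that refines the groups. We claim that, for each signature, $\mathcal M_0$ and $\mathcal M_1$ contain equally many maps that have this signature and are constant on the parts of $\pi$. If a part contains two variables of $U\cup X\cup Y$, both numbers are zero.

Otherwise identify the variables in each part, and take $m_c\ge0$ copies of each constraint $c$. This defines a gadget $F$ with external tuples $U,X,Y$. The assignments $(a,b,x,y)\mapsto a$ and $(a,b,x,y)\mapsto b$ respect $\pi$, make every constraint ground, and agree on $U$. Denote their restrictions to $(X,Y)$ by $(x_0,y_0)$ and $(x_1,y_1)$. Let $u,u'$ be the two components of $\iota$ on $U$. By (H2),
\[
F(u,x_0,y_1)F(u',x_0,y_0)=F(u,x_0,y_0)F(u',x_0,y_1).
\]
The two sides are the sums of $\prod_cs_c^{m_c}$ over the maps in $\mathcal M_0$ and in $\mathcal M_1$ that respect $\pi$. Distinct signatures give linearly independent functions of $(m_c)$. This proves the claim.

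By M\"obius inversion over the partitions $\pi$, the same equality holds for maps that are injective on every group. The map $\iota\in\mathcal M_0$ is one of these, so a switch exists.
\end{proof}

\subsection{The first obstruction}

\begin{lemma}\label{lem:H1}
If \textup{(H1)} fails, then $\Coef(\Gamma)$ is \textup{\#W[1]}-hard.
\end{lemma}

\begin{proof}
Let $F$ and $u_0$ witness the failure. Put $\mu=F(u_0,\cdot)$, and let $X$ be the set of $x$ for which $\mu(x)$ is ground. The columns indexed by $X$ are not all proportional. Let $F_0$ be $F$ at $z=0$. If two of these columns are not proportional in $F_0$, then Theorem~\ref{thm:bg} applies to $F_0^{\mathsf T}F_0$, by the Cauchy--Schwarz inequality. This matrix is the constant term of a gadget. The problem with constants is then \#P-hard for $k=0$, which suffices. So assume that the columns of $F_0$ indexed by $X$ are proportional.

\emph{Tiles.} Choose positive integers $n_x$, for $x\in X$, such that $\theta(u)=\prod_{x\in X}F(u,x)^{n_x}$ takes different values at $\zeta$ on rows that differ on $X$. This only requires avoiding finitely many hyperplanes. For an integer $N$ chosen below, a \emph{tile} is the gadget
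\[
Q_m(x_1,\dots,x_m)=\sum_u\theta(u)^N\prod_{j=1}^mF(u,x_j).
\]
By our assumption, on $X^m$ we can write $Q_m=c_m\exp(\phi_m)\prod_j\mu(x_j)$. Here $c_m>0$ is rational, and $\phi_m(x_1,\dots,x_m)$ is a power series without constant term.

\emph{The reduction.} Take a clique instance, and call an ordered pair $(i,j)$ of distinct elements of $[h]$ an \emph{arc}. For each arc and each $v\in[n]$, create two tuples of variables $x_{ijv}$ and $x'_{ijv}$. For a set $J$ of arcs, let $x^J_{ijv}$ denote $x'_{ijv}$ if $(i,j)\in J$, and $x_{ijv}$ otherwise. The tiles of \emph{class} $i$ are $Q_{h-1}((x_{ijv})_{j\ne i})$ for $v\in[n]$. The tiles of class $ij$ are $Q_2(x^J_{ijv},x^J_{jiw})$ for $(v,w)\in E_{ij}$.

Fix integers $d$ and $\ell>d(n+2)$. Take each tile of class $\kappa$ with multiplicity $s_\kappa\in\{0,\dots,d\}$. Add copies of $\mu$ until every tuple occurs exactly $\ell$ times. Each tuple gets more than $d$ such copies, so modulo $z^{d+1}$ only values in $X$ contribute.

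Let $\mathbb E_\ell$ denote the average over independent values in $X$ with formal weights proportional to $\mu^\ell$. After division by a known unit, the partition function is
\[
\mathbb E_\ell\Bigl[\prod_\kappa\exp\Bigl(s_\kappa\sum_{\text{tiles of class }\kappa}\phi\Bigr)\Bigr]\pmod{z^{d+1}}.
\]
This is a polynomial of degree at most $d$ in the $s_\kappa$. By interpolation we obtain its coefficient of $\prod_\kappa s_\kappa$. That coefficient is the sum of $\mathbb E_\ell[\prod\phi]$ over all choices of one tile from each class.

Now sum over $J$ with sign $(-1)^{|J|}$. Suppose that, for some arc $(i,j)$, the chosen tiles of classes $i$ and $ij$ use different indices $v$. Then they use independent tuples for this arc whether or not it lies in $J$, so the choice cancels. The remaining choices are the cliques, and each contributes the same series $\Xi(\ell)$, which is the value of the signed sum for $n=1$ and nonempty sets $E_{ij}$. We thus obtain the number of cliques, provided that $\val\Xi(\ell)\le d$.

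\emph{The series $\Xi(0)$ is nonzero for large $N$.} Each $\phi_m$ is the logarithm of a rational function that is positive on $[0,\infty)$. So $\Xi(0)$ is analytic there, and it suffices to show that it is nonzero at $\zeta$. Let $u_1$ maximize $\theta$ at $\zeta$. Let $u_2$ maximize it among the rows that are not proportional to row $u_1$ on $X$. The function $g=F(u_2,\cdot)/F(u_1,\cdot)$ is nonconstant on $X$. As $N\to\infty$,
\[
Q_m=\alpha_m\prod_jF(u_1,x_j)\cdot\Bigl(1+\varepsilon_m\Bigl(\prod_jg(x_j)+o(1)\Bigr)\Bigr),
\]
where $\alpha_m,\varepsilon_m>0$ do not depend on the arguments and $\varepsilon_m\to0$. Hence $\phi_m$ is a sum of functions of one argument, plus $\varepsilon_m(\prod_jg(x_j)+o(1))$.

The signed sum $\Xi(0)$ is linear in the function of each tile, and it vanishes if that function ignores one of its arguments. Every tile has at least two arguments, so the functions of one argument drop out. With the variance taken uniformly over $X$, we get
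\[
\Xi(0)\big|_{z=\zeta}=\varepsilon_{h-1}^{\,h}\,\varepsilon_2^{\binom h2}\bigl((\operatorname{Var}g)^{h(h-1)}+o(1)\bigr)\neq0.
\]
By searching through pairs $(N,d)$, we can therefore compute from $h$ a pair with $\val\Xi(0)=d$.

\emph{Choice of $\ell$.} Up to its normalizing unit, $\Xi(\ell)$ is a sum of $B=|X|^{2h(h-1)}$ terms $b_i\nu_i^\ell$, where the $b_i$ are power series and the $\nu_i$ are units. This sum satisfies a linear recurrence in $\ell$ with characteristic polynomial $\prod_i(Y-\nu_i)$. The constant coefficient is a unit, so the recurrence can be run backwards modulo $z^{d+1}$. If $B$ consecutive values vanished modulo $z^{d+1}$, then so would $\Xi(0)$. Hence one of the first $B$ integers above $d(n+2)$ is a suitable $\ell$.
\end{proof}

\subsection{The second obstruction}

\begin{lemma}\label{lem:H2}
If \textup{(H1)} holds and \textup{(H2)} fails, then $\Coef(\Gamma)$ is \textup{\#W[1]}-hard.
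\end{lemma}

\begin{proof}
Let $F,u_0,x_0,y_0,x_1,y_1$ witness the failure, and put $A=F(u_0,\cdot,\cdot)$. If $A(x,y)$ and $A(x',y)$ are ground, then by (H1) the functions $F(\cdot,x,\cdot)$ and $F(\cdot,x',\cdot)$ differ by a unit with positive constant term. The same holds with the roles of $x$ and $y$ exchanged. So the ground pairs of $A$ form rectangles $X_a\times Y_a$ with pairwise disjoint sides. We call the members of $X_a$ and $Y_a$ \emph{live}, with \emph{phase} $a$. Changing an argument of $F$ within its phase multiplies $F$ by a unit that does not depend on the other arguments.

\emph{The coupling.} Write $e,e'$ for pairs $(x,y)$, and let $s=(x_0,y_0)$. Define
\[
M(e,e')=\sum_uF(u,s)F(u,e)F(u,e'),\qquad \Delta(e,e')=M(s,s)M(e,e')-M(e,s)M(e',s).
\]
Both terms of $\Delta$ are gadgets; call them \emph{coupled} and \emph{uncoupled}. We need three facts.
\begin{enumerate}[(a)]
\item By (H1), every row $u$ with $F(u,s)$ ground is a unit multiple of row $u_0$. So at $z=0$, $M(e,e')$ is a positive multiple of $A(e)A(e')$. Thus $\Delta$ has no constant term, and $M(\cdot,s)$ has the same ground pairs as $A$.
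\item If $A(e)$ is ground, then by (H1) the columns $e$ and $s$ of $F$ are proportional. So $\Delta(e,\cdot)=0$.
\item For real $z>0$, the matrix $M$ is a Gram matrix of the columns of $F$. So $\Delta$ is positive semidefinite, and $\Delta(e,e)\ne0$ as a polynomial for the live pair $e=(x_0,y_1)$.
\end{enumerate}
Let $d\ge1$ be the least valuation of $\Delta$ on live arguments. Since $\Delta(e,e')^2\le\Delta(e,e)\Delta(e',e')$ for all $z>0$, it is attained at a diagonal entry $\Delta(\omega,\omega)$, whose lowest coefficient is positive. By (b), $\omega\in X_a\times Y_b$ with $a\ne b$.

\emph{The reduction.} We may assume that all cliques have the same known coordinate sum. To arrange this, double $h$, require $\gamma_{h+i}=n+1-\gamma_i$, and impose no other condition on the new coordinates. We keep the name $h$, and put $k=d\binom h2$.

For each arc $(i,j)$, create a \emph{lane} of \emph{slots} $(i,j,v,w)$ with $v,w\in[n]$. Each slot has its own left tuple $x$ and right tuple $y$. A \emph{link} from one slot to another consists of $k+1$ copies of $A$, applied to the left tuple of the second and the right tuple of the first. Link $(i,j,v,w)$ to $(i,j,v,w+1)$. Link $(i,j,v,n)$ to $(i,j',v+1,1)$ for all $j,j'\neq i$. Finally, give the first slot of each lane $h-1$ links from a constant tuple in $Y_a$, and give the last slot $h-1$ links to a constant tuple in $X_b$.

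For $(v,w)\in E_{ij}$, the slots $(i,j,v,w)$ and $(j,i,w,v)$ are \emph{partners}. Every slot without a partner carries $M(\cdot,s)$. For a set $J$ of pairs $ij$, partners carry the uncoupled gadget if $ij\in J$ and the coupled gadget otherwise. Take the sum of the partition functions over $J$ with sign $(-1)^{|J|}$. It equals a sum over all ways to select a nonempty set of partner pairs for each $ij$, where the selected pairs carry $\Delta$ and every other slot carries $M(\cdot,s)$.

Consider the coefficient of $z^k$. Every link must be ground, so all tuples are live. Every selected pair then has valuation at least $d$. So exactly one pair is selected for each $ij$, and all other slots are ground. In each lane, the phase is therefore $a$ up to the selected slot and $b$ after it. The links between lanes force the selected slots of all lanes $(i,\cdot)$ to have the same index $v=\gamma_i$. Thus the contributing selections are the cliques $\gamma$.

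It remains to compare their contributions. Within fixed phases, the relevant coefficient of each gadget is a positive constant times a product of positive functions of its single tuples. So the sum over the tuples factorizes. It is a product of positive numbers, one for each selected pair, other slot, link and tuple. Each number depends only on the kind of object, its phase and, for a tuple, its side and number of links. In lane $(i,j)$, the number of objects of each such type is an affine function of $(\gamma_i,\gamma_j)$, and this function is the same for all lanes. Hence $\gamma$ contributes $c\Lambda^{\gamma_1+\dots+\gamma_h}$, where $c,\Lambda>0$ depend only on $n$ and $h$.

All cliques thus contribute the same positive number. We find it by running the construction on an instance with exactly one clique, of the same coordinate sum, and we divide by it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, second part]
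If $\Gamma$ has no switch, then (H2) fails by Lemma~\ref{lem:switch}. Depending on whether (H1) fails or holds, apply Lemma~\ref{lem:H1} or Lemma~\ref{lem:H2}.
\end{proof}

\subsection{The exponent}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We want to decide whether an $n$-vertex graph $G_0$ has a clique of size $h\ge4$. By adding isolated vertices, assume that $n$ is a power of two and $n\ge h\ell$, where $\ell=1+\log_2n$. Replace each vertex by a complete binary tree with $n$ leaves. Replace each edge $uv$ by a path with $P=h^2\ell+1$ inner vertices, from leaf $v$ of the tree of $u$ to leaf $u$ of the tree of $v$. The resulting graph $G'$ has maximum degree at most $3$. Put $s=\binom h2P+h^2\ell$ and $e=\binom h2-h$.

We claim that $G_0$ has an $h$-clique exactly when some $s$ vertices of $G'$ induce at least $s+e$ edges. Given a clique, take its $\binom h2$ paths, connect their ends to the roots of the trees, and grow these $h$ subtrees until there are $s$ vertices. Conversely, start from such a set and repeatedly delete vertices of degree at most one. This does not decrease the number of edges minus the number of vertices. What remains consists of $m\le\binom h2$ complete paths and $m'$ subtrees, with $m-m'\ge e$ and $m\le\binom{m'}2$. These inequalities force $m'=h$ and $m=\binom h2$, which gives a clique.

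Add a clique $Q_1$ on $|V(G')|+3s$ vertices, and join each vertex of degree $i$ in $G'$ to $3-i$ of them. Add a disjoint clique $Q_2$ on $|Q_1|+|V(G')|-2s$ vertices, and let $k=s-2e$. A bisection of width at most $k$ splits neither clique. So one side consists of $Q_2$ and a set $X$ of $s$ vertices of $G'$, and the width is $3s-2|E(G'[X])|$. By the claim, such a bisection exists exactly when $G_0$ has an $h$-clique.

We have $\log_2n\le k\le ch^4\log_2n$ for an absolute constant $c$. If $g(k)\ge ch^4$, an algorithm as in the theorem takes polynomial time. Otherwise $n$ is bounded by a computable function of $h$, and we use brute force. This would give $\mathrm{FPT}=\mathrm{W[1]}$. The second statement follows because the proof of Corollary~\ref{cor:eq} reduces \textsc{Minimum Bisection} to a language with a switch without increasing $k$.
\end{proof}

\section{Conclusion}

We have determined the finite-valued languages for which solutions of small cost can be counted in fixed-parameter time, assuming $\mathrm{FPT}\ne\#\mathrm{W[1]}$. In every such case, one algorithm works: split the variables into atoms, and count over an unbreakable decomposition in single-exponential time.

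Our classification does not cover the weight zero, that is, constraints that may never be violated. With such constraints, linear equations become tractable, so a full answer must combine switches with the algorithms of~\cite{Bul13,DR13}. We also leave open the case of signed weights, and the best dependence of the running time on the domain size.

\paragraph{AI disclosure.}
This manuscript, including its proofs, was produced by the AI model Claude.

\begin{thebibliography}{CKLPPSW21}
\small

\bibitem[AGR25]{AGR25} P. Aivasiliotis, A. G\"obel, M. Roth. Symmetric parameterised Holants on hypergraphs: towards a classification for parameterised VCSPs. arXiv:2508.19794.

\bibitem[AGRS24]{AGRS24} P. Aivasiliotis, A. G\"obel, M. Roth, J. Schmitt. Parameterised Holant problems. arXiv:2409.13579.

\bibitem[AKW26]{AKW26} A. Anand, E. Kipouridis, K. W\k{e}grzycki. Counting over unbreakable decompositions: a single-exponential parameterized algorithm for Minimum Bisection. arXiv:2611.08202.

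\bibitem[BG05]{BG05} A. Bulatov, M. Grohe. The complexity of partition functions. \emph{Theoret. Comput. Sci.} 348, 2005.

\bibitem[Bul13]{Bul13} A. Bulatov. The complexity of the counting constraint satisfaction problem. \emph{J. ACM} 60, 2013.

\bibitem[CC17]{CC17} J.-Y. Cai, X. Chen. Complexity of counting CSP with complex weights. \emph{J. ACM} 64, 2017.

\bibitem[CCHPP16]{CCHPP16} R. Chitnis, M. Cygan, M. Hajiaghayi, M. Pilipczuk, M. Pilipczuk. Designing FPT algorithms for cut problems using randomized contractions. \emph{SIAM J. Comput.} 45, 2016.

\bibitem[CCJK06]{CCJK06} D. Cohen, M. Cooper, P. Jeavons, A. Krokhin. The complexity of soft constraint satisfaction. \emph{Artificial Intelligence} 170, 2006.

\bibitem[CCL16]{CCL16} J.-Y. Cai, X. Chen, P. Lu. Nonnegative weighted \#CSP: an effective complexity dichotomy. \emph{SIAM J. Comput.} 45, 2016.

\bibitem[CFK+15]{CFK15} M. Cygan et al. \emph{Parameterized Algorithms}. Springer, 2015.

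\bibitem[CKLPPSW21]{CKLPPSW21} M. Cygan, P. Komosa, D. Lokshtanov, M. Pilipczuk, M. Pilipczuk, S. Saurabh, M. Wahlstr\"om. Randomized contractions meet lean decompositions. \emph{ACM Trans. Algorithms} 17, 2021.

\bibitem[CLPPS19]{CLPPS19} M. Cygan, D. Lokshtanov, M. Pilipczuk, M. Pilipczuk, S. Saurabh. Minimum Bisection is fixed-parameter tractable. \emph{SIAM J. Comput.} 48, 2019.

\bibitem[DJOOW26]{DJOOW26} K. Dabrowski, P. Jonsson, S. Ordyniak, G. Osipov, M. Wahlstr\"om. Optimal FPT-approximability for modular linear equations. arXiv:2604.10369.

\bibitem[DR13]{DR13} M. Dyer, D. Richerby. An effective dichotomy for the counting constraint satisfaction problem. \emph{SIAM J. Comput.} 42, 2013.

\bibitem[FG04]{FG04} J. Flum, M. Grohe. The parameterized complexity of counting problems. \emph{SIAM J. Comput.} 33, 2004.

\bibitem[KKPW23]{KKPW23} E. J. Kim, S. Kratsch, M. Pilipczuk, M. Wahlstr\"om. Flow-augmentation III: complexity dichotomy for Boolean CSPs parameterized by the number of unsatisfied constraints. \emph{SODA} 2023.

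\bibitem[Kum26]{Kum26} S. Kumabe. Single-exponential FPT algorithms for Minimum Bisection and Matching Cut via a new unbreakable decomposition. arXiv:2611.05982.

\bibitem[Lov67]{Lov67} L. Lov\'asz. Operations with structures. \emph{Acta Math. Acad. Sci. Hungar.} 18, 1967.

\bibitem[Lov06]{Lov06} L. Lov\'asz. The rank of connection matrices and the dimension of graph algebras. \emph{European J. Combin.} 27, 2006.

\bibitem[Mar06]{Mar06} D. Marx. Parameterized graph separation problems. \emph{Theoret. Comput. Sci.} 351, 2006.

\bibitem[Mol26]{Mol26} H. Molter. Running-time lower bounds under $\mathrm{FPT}\neq\mathrm{W[1]}$. arXiv:2611.26080.

\bibitem[MR09]{MR09} D. Marx, I. Razgon. Constant ratio fixed-parameter approximation of the edge multicut problem. \emph{Inform. Process. Lett.} 109, 2009.

\bibitem[PR17]{PR17} V. Patel, G. Regts. Deterministic polynomial-time approximation algorithms for partition functions and graph polynomials. \emph{SIAM J. Comput.} 46, 2017.

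\bibitem[RSV04]{RSV04} B. Reed, K. Smith, A. Vetta. Finding odd cycle transversals. \emph{Oper. Res. Lett.} 32, 2004.

\bibitem[RSW20]{RSW20} M. Roth, J. Schmitt, P. Wellnitz. Detecting and counting small subgraphs, and evaluating a parameterized Tutte polynomial: lower bounds via toroidal grids and Cayley graph expanders. arXiv:2011.03433.

\bibitem[T\v{Z}16]{TZ16} J. Thapper, S. \v{Z}ivn\'y. The complexity of finite-valued CSPs. \emph{J. ACM} 63, 2016.

\end{thebibliography}

\end{document}
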